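\documentclass[prd,reprint,onecolumn,nofootinbib]{revtex4-2}
\usepackage{hyperref,amsmath,amssymb}

\begin{document}
\title{Uniqueness and stability of neutral hyperbolic black holes with scalar hair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ren found analytic hyperbolic black holes with scalar hair in anti-de Sitter (AdS) space, and obtained phase transitions by comparing them with the Schwarzschild-AdS black hole. We prove that they are the only static hyperbolic black holes of the theory with nodeless hair, in every dimension $d+1\geq4$ and for every value of the coupling. Spherical and planar black holes have no hair at all. We also prove a sharp Penrose inequality, saturated by the analytic solutions, for hyperbolically symmetric initial data in which the scalar has the sign of the low-temperature condensate. Without this restriction the mass is unbounded below. Each analytic branch is stable against homogeneous perturbations for one sign of the mass, and the reported zeroth-order transition is a spinodal point. The hairy black holes are unstable when embedded in STU or maximal gauged supergravity. In particular, the saddles that give R\'enyi entropies $S_n\propto1+1/n$ have a normalizable instability for $n>\sqrt2$.
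\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
In the AdS/CFT correspondence, hyperbolic black holes describe thermal states on $\mathbb{R}\times\mathbb{H}^{d-1}$, and their free energy gives the R\'enyi entropies of a ball \cite{Casini,Hung}. The simplest one is the Schwarzschild-AdS (SAdS) black hole. With unit AdS radius, it has
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma_{d-1,k}^2\,,\qquad f=r^2+k-\frac{m}{r^{d-2}}\,,\label{eq:SAdS}
\end{equation}
with $k=-1$. Its mass changes sign at $T_c=1/2\pi$. A light scalar field destabilizes it at low temperature \cite{Dias,BMM}. If the dual operator has dimension $d-2$, the homogeneous zero mode appears exactly at $T_c$ \cite{BM}.

For this dimension, Ren \cite{Ren} obtained hairy black holes in closed form, as a neutral limit of the solutions of Gao and Zhang \cite{GZ}. The theory has one coupling $\alpha$, and the family contains the MTZ black hole \cite{MTZ}. Closely related exact solutions are given in \cite{Anabalon,FLW,FKN,AAGT}. A comparison of free energies with SAdS gave a third-order transition at $T_c$ and, for a range of $\alpha$, a zeroth-order transition at a lower temperature $T_\text{min}$. Bai and Ren \cite{BaiRen} worked out the resulting R\'enyi entropies. A comparison of two known branches leaves three questions open.
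\begin{itemize}
\item Are there other static solutions? Regular horizons form a two-parameter family, and the general solution is unknown. The uniqueness argument in Appendix C of \cite{Ren} assumes that only one metric function depends on $k$.
\item Do the analytic solutions minimize the mass among configurations that are not static?
\item Are they dynamically stable, both in the one-scalar theory and in supergravity?
\end{itemize}

Several earlier results bear on these questions. Electromagnetic quasinormal modes of the MTZ black hole were computed in \cite{KMPS}. A necessary condition for the stability of hairy AdS$_4$ black holes was derived in \cite{AAO}. For spherical horizons, Hertog \cite{Hertog} conjectured that positive energy excludes scalar hair under AdS-invariant boundary conditions. For a different model, a charged scalar in the probe limit, Yu \cite{Yu} found an exact hyperbolic condensate and showed that it minimizes the energy. The Penrose inequality of Lee and Neves \cite{LeeNeves} allows negative mass, but it requires a scalar curvature bound that tachyonic scalars violate.

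We address the three questions with full backreaction, for all $d\geq3$ and all $\alpha>0$. The main result is a uniqueness theorem: a static hyperbolic black hole whose scalar does not change sign is one of the two analytic solutions. The proof shows that the second-order field equations and the boundary conditions force a first-order flow. The condition on the sign cannot be removed, because solutions with nodes exist at low temperature. We then obtain a Penrose inequality and exact stability criteria. These support the third-order transition as a transition between metastable phases, and they change the interpretation of the zeroth-order transition and of the supergravity examples.

In Sec.~\ref{sec:system}, we rewrite the field equations in suitable variables. In Sec.~\ref{sec:unique}, we prove uniqueness. In Sec.~\ref{sec:penrose}, we prove the Penrose inequality. In Sec.~\ref{sec:stab}, we study linear stability. In Sec.~\ref{sec:appl}, we give the consequences for the phase diagram and the R\'enyi entropies. We close with a summary and some open problems.

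Appendix~\ref{app:asym} treats the asymptotics, and Appendix~\ref{app:Q} derives the identity used in the uniqueness proof. Appendix~\ref{app:time} contains the time-dependent equations. Appendix~\ref{app:nodes} constructs solutions with nodes.

\section{The Einstein-scalar system and its analytic solutions}
\label{sec:system}
The action is
\begin{equation}
S=\int d^{d+1}x\sqrt{-g}\Bigl(R-\frac12(\partial\phi)^2-V(\phi)\Bigr),
\end{equation}
where $V$ is the three-exponential potential of \cite{GZ,Ren}. To write it compactly, define
\begin{gather}
w_1=\frac{(d-1)\alpha^2}{2(d-2)+(d-1)\alpha^2}\,,\qquad w_2=1-w_1\,,\qquad \kappa=w_1w_2\,,\qquad \epsilon=w_2-w_1\,,\qquad \ell=\frac1{d-2}\,,\\
\psi=-\frac{\alpha\phi}{2w_1}\,,\qquad X_1=e^{w_2\psi},\qquad X_2=e^{-w_1\psi},\qquad W=w_1X_1+w_2X_2\,.
\end{gather}
Then $\frac12(\partial\phi)^2=(1+\ell)\kappa(\partial\psi)^2$, and
\begin{equation}
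V=-(d-1)(d-2)\,U\,,\qquad U=2(1+\ell)W^2-w_1X_1^2-w_2X_2^2\,.
\end{equation}
The function $W\geq1$ is a superpotential for $V$. We have $|\epsilon|<1$ and $0<\ell\leq1$, and the theory is invariant under $(\psi,\epsilon)\to(-\psi,-\epsilon)$. We will use three functions of $\psi$,
\begin{equation}
z=\frac{X_1-X_2}{W}\,,\qquad \theta=\frac{e^{\epsilon\psi}}{W^2}=1+\epsilon z-\kappa z^2\,,\qquad \gamma=2\ell-\epsilon z\,.
\end{equation}
Note that $\theta>0$ and that $z$ has the sign of $\psi$. They satisfy
\begin{equation}
W_\psi=\kappa zW\,,\qquad z_\psi=\theta\,,\qquad U=W^2(\theta+\gamma)\,,\qquad U_\psi=2\kappa W^2\gamma z\,.\label{eq:ids}
\end{equation}

The general static metric with the symmetry of $d\Sigma_{d-1,k}^2$ is
\begin{equation}
ds^2=-fe^{2h}dt^2+\frac{dr^2}{f}+r^2d\Sigma_{d-1,k}^2\,,\label{eq:metric}
\end{equation}
where $f$, $h$, and $\psi$ depend on $r$. The areal radius $r$ covers the whole exterior (Appendix~\ref{app:asym}). A prime denotes $d/dx$, where $x=(d-2)\ln r$. With $A=k+r^2U$, the field equations are
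\begin{equation}
f'=A-f(1+\kappa\psi'^2)\,,\qquad h'=\kappa\psi'^2\,,\qquad f\psi''+A\psi'=-r^2W^2\gamma z\,.\label{eq:eom}
\end{equation}
They imply
\begin{equation}
(e^{x+h}f)'=e^{x+h}A\,,\qquad (e^{x+h}f\psi')'=-e^{x+h}r^2W^2\gamma z\,.\label{eq:div}
\end{equation}
By a black hole we mean a solution that is smooth for $r\geq r_h$, with $f(r_h)=0$, $f'(r_h)>0$, and $f>0$ for $r>r_h$. A subscript $h$ denotes a horizon value.

We introduce
\begin{equation}
u=\psi'+z\,,\qquad \nu=\theta(r^2W^2-f)\,.
\end{equation}
By \eqref{eq:ids} and \eqref{eq:eom}, these variables obey
\begin{align}
z'&=\theta(u-z)\,,\label{eq:z}\\
(fu)'&=z(\nu+k)+fu\,(\theta-1-\kappa\psi'^2)\,,\label{eq:u}\\
\nu'&=-\theta(\nu+k)+\epsilon u\nu+\kappa\theta fu^2\,.\label{eq:nu}
\end{align}
The boundary conditions at $r\to\infty$ are
\begin{equation}
\psi\to0\,,\qquad h\to0\,,\qquad f/r^2\to1\,,\qquad r^2u\to0\,.\label{eq:bc}
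\end{equation}
The last one is the sourceless condition of \cite{Ren}. For $d=3$ and $\phi=\phi_1/r+\phi_2/r^2+\cdots$, it is the triple-trace condition $\phi_2=-(1-\alpha^2)\phi_1^2/4\alpha$. For $d=4$ it removes the $r^{-2}\ln r$ term of $\phi$, and for $d>4$ it removes the $r^{-2}$ term.

Suppose that $u\equiv0$. Then \eqref{eq:u} gives $z(\nu+k)=0$. The choice $z=0$ is SAdS. The choice $\nu=-k$ needs $k=-1$, since $\nu_h>0$, and gives
\begin{equation}
r^{d-2}=\rho^{w_2}(\rho-b)^{w_1},\qquad e^{-\psi}=1-\frac b\rho\,,\qquad f=W^2(r^2-e^{-\epsilon\psi})\,,\qquad e^h=\frac1W\,.\label{eq:hairy}
\end{equation}
This is the hairy black hole of \cite{Ren}, whose radial coordinate is $\rho^\ell$. The integration constant is $b=r^{d-2}(X_2^{-1}-X_1^{-1})$.

For $k=-1$, we define the mass by
\begin{equation}
f=W^2(r^2-G)\,,\qquad m=\lim_{r\to\infty}r^{d-2}(G-1)\,,\qquad M=\frac{(d-1)V_\Sigma}{16\pi G_N}\,m\,,\label{eq:mass}
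\end{equation}
where $V_\Sigma$ is the volume of $\Sigma$. This mass is conserved (Appendix~\ref{app:time}) and agrees with that of \cite{Ren}. The entropy is $S=V_\Sigma r_h^{d-1}/4G_N$. The hairy black hole has $r_h^2=e^{-\epsilon\psi_h}$ and $m=-\epsilon b$. For $\epsilon\neq0$, this gives
\begin{equation}
m=\epsilon\,r_h^{d-1}\bigl(r_h^{1/\epsilon}-r_h^{-1/\epsilon}\bigr)\,,\qquad
4\pi T=[1+(d-1)\epsilon]\,r_h^{1/\epsilon}+[1-(d-1)\epsilon]\,r_h^{-1/\epsilon}.\label{eq:thermo}
\end{equation}
For $\epsilon=0$, the whole hairy family has $r_h=1$, $m=0$, and $T>T_c$.

\section{Uniqueness of static black holes}
\label{sec:unique}
Our main result is the following statement.

\emph{Let $d\geq3$ and $\alpha>0$, and consider a static black hole \eqref{eq:metric} with the boundary conditions \eqref{eq:bc}. If $k=0$ or $k=1$, it is SAdS. If $k=-1$ and $\phi$ does not change sign outside the horizon, it is either SAdS or the hairy black hole \eqref{eq:hairy}. The assumption on the sign is unnecessary when $r_h^2e^{\epsilon\psi_h}\geq1$.}

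The plan of the proof is to show that a nonzero value of $u$ at the horizon cannot decay fast enough to satisfy \eqref{eq:bc}.

\subsection{Reduction of the equations}
If $\gamma_hz_h=0$, integrating \eqref{eq:div} gives $|\psi'(x)|\leq C\sup_{[x_h,x]}|\psi-\psi_h|$ near the horizon, so $\psi$ is constant. By \eqref{eq:bc}, the solution is then SAdS. Otherwise we use the symmetry of the theory to set $z_h>0$, and allow both signs of $\epsilon$. If $\gamma_h<0$, then $\epsilon>0$, and \eqref{eq:div} shows that $\psi$ increases and $\gamma$ stays negative. This contradicts $\psi\to0$. Hence $\gamma_h>0$.

As long as $z>0$ and $\gamma>0$, Eq.~\eqref{eq:div} gives $\psi'<0$, which in turn gives $\gamma\geq\min(\gamma_h,2\ell)$. A double zero of $\psi$ would force $\psi\equiv0$. A scalar that does not change sign therefore has
\begin{equation}
z>0\,,\qquad \gamma>0\,,\qquad j\equiv-\psi'/z>0
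\end{equation}
for all $x\geq x_h$. Define
\begin{equation}
q=j-1=-u/z\,,\qquad N=\nu-\theta fq\,,\qquad E=\epsilon z\,,\qquad K=\kappa z^2\,.
\end{equation}
Equations \eqref{eq:z}--\eqref{eq:nu} and the scalar equation in \eqref{eq:eom} become $z'=-\theta jz$ and
\begin{align}
(fq)'&=-(N+k)+fq\,(\theta j-1-Kj^2)\,,\label{eq:fq}\\
N'&=-q\,[EN+\theta jf(\theta-Kq)]\,,\label{eq:N}\\
f(q'+\gamma jq)&=-j(N+k)-\gamma qN/\theta\,.\label{eq:q}
\end{align}
In Appendix~\ref{app:asym} we show that \eqref{eq:bc} implies
\begin{equation}
fq\to0\,,\qquad N\to-k\,,\qquad \int^\infty|z|\,dx<\infty\,.\label{eq:asym}
\end{equation}
At the horizon $N_h=r_h^2e^{\epsilon\psi_h}>0$, and \eqref{eq:q} shows that $q_h$ has the sign of $-(N_h+k)$.

Suppose that $q_h=0$. Then $k=-1$ and $N_h=1$. Near the horizon, \eqref{eq:fq} gives $|q|\leq C\sup_{[x_h,x]}|N-1|$, and \eqref{eq:N} gives $|N-1|\leq C\int_{x_h}^x|q|$. Thus $q$ vanishes near the horizon, and hence everywhere. This is the solution \eqref{eq:hairy}. It remains to exclude $q_h\neq0$.

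Suppose that $q_h<0$, which is automatic for $k\geq0$. As long as $q<0$, Eq.~\eqref{eq:N} gives
\begin{equation}
N'\geq|q|EN\,.\label{eq:Npos}
\end{equation}
So $N$ stays positive, and it is nondecreasing if $\epsilon\geq0$. If $k\geq0$ or $\epsilon\geq0$, it follows that $N+k>0$. At a first zero of $q$ we would then have $(fq)'<0$ by \eqref{eq:fq}, which is impossible. Thus $-1<q<0$ everywhere. For $k\geq0$ we obtain $N\geq N_h\exp(-\int|E|\,dx)$, and for $k=-1$ we obtain $N\geq N_h>1$. Both contradict \eqref{eq:asym}.

\subsection{A barrier for the remaining cases}
Three cases are left, all with $k=-1$:
\begin{equation}
\text{(a)}\ \ q_h<0,\ \epsilon<0;\qquad \text{(b)}\ \ q_h>0,\ \epsilon<0;\qquad \text{(c)}\ \ q_h>0,\ \epsilon\geq0.
\end{equation}
Here \eqref{eq:N} does not control the sign of $N-1$. We use instead
\begin{equation}
Q=N-1+\frac{\gamma qN}{\theta j}+\sigma fq\,.\label{eq:Qdef}
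\end{equation}
With $\tau=1+\ell-\theta$, we choose $\sigma=0$ in case (a), $\sigma=Kq$ in case (b), and $\sigma=Kq+\tau$ in case (c). Equation~\eqref{eq:q} reads
\begin{equation}
f\,[q'+(\gamma-\sigma)jq]=-jQ\,,\label{eq:qQ}
\end{equation}
so $Q_h=0$. The key identity, derived in Appendix~\ref{app:Q}, is
\begin{equation}
Q'+\Bigl(\frac{\gamma N}{\theta jf}+\zeta\Bigr)Q=-qP\,.\label{eq:key}
\end{equation}
Here $\zeta$ is continuous on $[x_h,\infty)$, and in the three cases
\begin{align}
P_a&=\frac{\gamma N}{\theta j}(\gamma-E+2Kj)+f(\theta j+\gamma q)(\theta-Kq)\,,\label{eq:Pa}\\
P_b&=f\theta\,[\theta+(1+2\ell)q]+2\tau\Bigl(\frac{\gamma N}{\theta j}+Kfq\Bigr),\label{eq:Pb}\\
P_c&=(1+\ell)f\,[j(1+E)-\ell]\,.\label{eq:Pc}
\end{align}
Outside the horizon, $P>0$ wherever $Q>-1$, provided that $q$ has kept its initial sign up to that point.
\begin{itemize}
\item[(a)] We have $N>0$ by \eqref{eq:Npos}. Then $\theta j+\gamma q>0$, because $(\theta j+\gamma q)N=\theta j(Q+1)$. The other factors are positive since $E<0$ and $q<0$.
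\item[(b)] We have $\theta<1$, so $\tau>0$. The last bracket in \eqref{eq:Pb} is positive if $N\geq0$. It equals $(Q+1-N)/q$, so it is also positive if $N<0$.
\item[(c)] We have $j(1+E)>1\geq\ell$.
\end{itemize}

Near the horizon $N>0$, so the coefficient of $Q$ in \eqref{eq:key} is bounded below. Its integrating factor therefore stays bounded as $x\to x_h$. Integrating from $Q_h=0$ gives $qQ<0$ just outside the horizon. Let $(x_h,x_*)$ be the largest interval on which $qQ<0$. On this interval, \eqref{eq:qQ} shows that
\begin{equation}
|q|\exp\int_{x_h}^x(\gamma-\sigma)j\,dx\quad\text{is increasing.}\label{eq:mono}
\end{equation}
If $x_*$ were finite, we would have $q(x_*)\neq0$ and thus $Q(x_*)=0$. Then $(qQ)'=-q^2P<0$ at $x_*$, although $qQ$ approaches zero from below. Hence $x_*=\infty$.

By \eqref{eq:asym}, both $z$ and $q$ are integrable at infinity. Up to an integrable remainder, $(\gamma-\sigma)j$ equals $2\ell$ in cases (a) and (b), and $\ell$ in case (c). Then \eqref{eq:mono} gives
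\begin{equation}
|q|\geq Ce^{-2\ell x}=C/r^2
\end{equation}
with $C>0$, which contradicts $fq\to0$. This excludes $q_h\neq0$.

Finally, if $k\geq0$ or $r_h^2e^{\epsilon\psi_h}\geq1$, then $q_h\leq0$. We can run the same arguments on the largest interval where $z>0$. They give $0<j\leq1$ there, so $z'\geq-\theta z$, and $z$ cannot reach zero. The assumption on the sign is then automatic, and the proof is complete.

\section{A Penrose inequality}
\label{sec:penrose}
We now set $k=-1$ and allow time dependence, keeping the hyperbolic symmetry. The function $f=|\nabla r|^2$ is defined on any such spacetime. Consider a spacelike slice that extends from a marginally trapped surface $r=r_h$, where $f=0$, to the AdS boundary. We require $f>0$ for $r>r_h$, and the falloffs of $\psi$, $f$, and $u$ in \eqref{eq:bc}. The analytic solutions have the following variational property.

\emph{Let $\epsilon\neq0$. If $\epsilon\psi\geq0$ on the slice, then}
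\begin{equation}
m\geq m_*(r_h)\equiv\begin{cases}r_h^{d-2}(r_h^2-1)\,,& r_h\geq1\,,\\[3pt] \epsilon\,r_h^{d-1}\bigl(r_h^{1/\epsilon}-r_h^{-1/\epsilon}\bigr)\,,& r_h<1\,.\end{cases}\label{eq:penrose}
\end{equation}
\emph{Equality holds precisely for the data of SAdS when $r_h\geq1$, and of the hairy black hole when $r_h<1$. Without the condition $\epsilon\psi\geq0$, the mass is unbounded below at every fixed $r_h$.}

The first step of the proof is to complete a square with the superpotential. This is the usual device in positive energy theorems \cite{Townsend}, and it has also been applied to Penrose inequalities \cite{EN}. Let a prime now denote $d/dx$ along the slice. The constraints give (Appendix~\ref{app:time})
\begin{equation}
f'=A-f\,[1+\kappa(\psi'^2+\varpi^2)]\,,\label{eq:constraint}
\end{equation}
where $\varpi$ is real and proportional to the time derivative of $\psi$ at fixed $r$. For the function $G$ in \eqref{eq:mass}, this becomes
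\begin{equation}
G'=-G+H(\psi,G)+\frac{\kappa f}{W^2}(u^2+\varpi^2)\,,\qquad H=\kappa z^2G+\frac1{W^2}\,,\qquad G(x_h)=r_h^2\,.\label{eq:G}
\end{equation}
Since $G'>0$ wherever $G=0$, the function $G$ is positive.

The second step is to minimize $H$ pointwise. We have
\begin{equation}
\partial_\psi H=\frac{2\kappa z}{W^2}\bigl(e^{\epsilon\psi}G-1\bigr)\,.
\end{equation}
On the half-line $\epsilon\psi\geq0$, the unique minimum is at $\epsilon\psi=\max(0,-\ln G)$. Its value $H_*(G)$ is a minimum of nondecreasing linear functions of $G$, so it is nondecreasing and locally Lipschitz. Let $G_*$ solve
\begin{equation}
G_*'=-G_*+H_*(G_*)\,,\qquad G_*(x_h)=r_h^2\,.
\end{equation}
For $r_h\geq1$, the solution is that of SAdS, $G_*=1+m_*e^{-x}$. For $r_h<1$, it is $G_*=e^{-\epsilon\psi}$ evaluated on \eqref{eq:hairy}, since that solution has $u=0$ and lies at the minimum of $H$. In both cases $e^x(G_*-1)\to m_*$. The comparison theorem for first-order equations gives $G\geq G_*$, and then
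\begin{equation}
m-m_*=\int_{x_h}^\infty e^x\Bigl[H(\psi,G)-H_*(G_*)+\frac{\kappa f}{W^2}(u^2+\varpi^2)\Bigr]dx\geq0\,.
\end{equation}
Equality requires $u=\varpi=0$, $G=G_*$, and $\psi$ at the minimum of $H$. These are the data of the stated solutions.

To prove the last assertion, take time-symmetric data with $u\equiv0$ and arbitrary $\psi_h$, and determine $f$ from the constraint. Equations \eqref{eq:z} and \eqref{eq:nu} do not use the scalar field equation, and they show that $(\nu-1)/z$ is constant. With $G=\nu e^{-\epsilon\psi}$ and $r^{d-2}z\to b$, we find
\begin{equation}
m=b\Bigl(\frac{\nu_h-1}{z_h}-\epsilon\Bigr)=r_h^{d-2}\bigl[r_h^2W(\psi_h)-W(-\psi_h)\bigr]\,.\label{eq:landau}
\end{equation}
The second term dominates as $\epsilon\psi_h\to-\infty$, so $m\to-\infty$. We must check that $f>0$. The constant $|b|=r^{d-2}|X_2^{-1}-X_1^{-1}|$ diverges in this limit, so the minimum of $rW$ over $r\geq r_h$ diverges as well. Since $U>2\ell W^2$ for $\epsilon z\leq0$, eventually $A>0$ everywhere. The first equation in \eqref{eq:div} then gives $f>0$, which completes the proof.

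For $\epsilon=0$ we have $H=1+\kappa z^2(G-1)$. The same arguments show that the $r_h\geq1$ part of \eqref{eq:penrose} holds for either sign of $\psi$, and that the mass is unbounded below for $r_h<1$.

\section{Linear stability}
\label{sec:stab}
\subsection{Homogeneous perturbations}
We take $\Sigma$ to be a compact quotient of $\mathbb{H}^{d-1}$, so that perturbations that are constant on $\Sigma$ are normalizable. We include their backreaction on the metric.

\emph{The hairy black hole has an exponentially growing homogeneous mode if and only if $M>0$. The hyperbolic SAdS black hole has one if and only if $M<0$.}

Eliminating the metric perturbations as in \cite{AAO} gives, for $\chi=\delta\psi$ (Appendix~\ref{app:time}),
\begin{equation}
\frac{\ell^2r^2}{fe^{2h}}\,\partial_t^2\chi=\mathcal{D}\chi\equiv f\chi''+A\chi'+\mathcal{U}\chi\,,\qquad
\mathcal{U}=\frac{r^2U_{\psi\psi}}{2\kappa}+2r^2U_\psi\psi'+2\kappa A\psi'^2\,.\label{eq:pert}
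\end{equation}
We use the coordinate $\rho$ of \eqref{eq:hairy}, with $b=0$ for SAdS. Then $d\rho=e^{x+h}dx$, and
\begin{equation}
\mathcal{D}=\partial_\rho\Delta\partial_\rho+\mathcal{U}\,,\qquad \Delta=e^{2x+2h}f\,.
\end{equation}
Let $\bar\rho=\rho-w_2b$, which is positive and satisfies $z=b/\bar\rho$. On the hairy background,
\begin{equation}
\mathcal{U}=\theta r^2W^2(\gamma-E+2K)-2K\,,\qquad fz''+Az'=\theta z\,[f(E-2K)-r^2W^2\gamma]\,.
\end{equation}
With $\nu=1$, these give $\mathcal{D}z=-Ez$, that is, $\mathcal{D}\bar\rho^{-1}=m\bar\rho^{-2}$. On SAdS we have $\mathcal{U}=2\ell r^2$ and $\mathcal{D}\bar\rho^{-1}=-m\bar\rho^{-2}$.

Write $\chi=e^{-i\omega t}\beta(\rho)/\bar\rho$. The linearized condition $r^2\delta u\to0$ becomes $\bar\rho^{-2}\Delta\,\partial_\rho\beta\to0$. This is the natural boundary condition of the self-adjoint problem
\begin{equation}
\omega^2\int_{\rho_h}^\infty\frac{\ell^2r^{2(d-1)}}{\Delta}|\beta|^2\frac{d\rho}{\bar\rho^2}
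=\int_{\rho_h}^\infty\Bigl(\Delta|\partial_\rho\beta|^2\mp\frac{m}{\bar\rho}|\beta|^2\Bigr)\frac{d\rho}{\bar\rho^2}\,,\label{eq:form}
\end{equation}
where the upper sign is for the hairy black hole and the lower sign is for SAdS. If $\mp m\geq0$, the right-hand side is nonnegative, and no mode grows.

If $\mp m<0$, the right-hand side is negative for $\beta=1$. To make this trial function normalizable, we let it fall to zero near the horizon, linearly in $\ln(\rho-\rho_h)$ over a long interval. The cost is arbitrarily small, because $\Delta$ has a simple zero. The spectrum therefore contains negative $\omega^2$. The continuum, which comes from the horizon, starts at $\omega^2=0$, so there is a growing mode.

\subsection{Instability in supergravity}
The supergravity theories have $\mathcal{N}$ positive scalars $Y_a$ with $\prod_aY_a=1$. With $\langle\cdot\rangle$ the average over $a$ and $W=\langle Y\rangle$, the Lagrangian is
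\begin{equation}
\mathcal{L}=R-(1+\ell)\bigl\langle(\partial\ln Y)^2\bigr\rangle+(d-1)(d-2)\bigl[2(1+\ell)W^2-\langle Y^2\rangle\bigr]\,.\label{eq:sugra}
\end{equation}
The cases $(d,\mathcal{N})=(3,8)$, $(4,6)$, and $(6,5)$ are consistent truncations of maximal gauged supergravities \cite{CGLP}. The cases $(3,4)$ and $(4,3)$ are the dilaton sectors of the STU models \cite{Cvetic}. Setting $\mathcal{N}_1$ of the scalars equal to $X_1$ and the rest equal to $X_2$ gives our system with $w_1=\mathcal{N}_1/\mathcal{N}$. We impose $r^2[(\ln Y_a)'+Y_a/W-1]\to0$, which is the permutation-invariant extension of \eqref{eq:bc}. For $d=4$ and $d=6$ it is the standard quantization. We label the two groups so that $b>0$.

\emph{In each of these theories, every hairy black hole \eqref{eq:hairy} with compact $\Sigma$ is linearly unstable. If $\epsilon\geq0$ and $e^{\psi_h}>2$, it is also unstable to normalizable perturbations on the noncompact space $\mathbb{H}^{d-1}$.}

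If $\epsilon<0$, then $M>0$, and the previous subsection applies. If $\epsilon\geq0$, at least two scalars equal $X_2$. We perturb them oppositely, $\delta\ln Y_a=-\delta\ln Y_{a'}=\chi$, with $-\nabla_\Sigma^2\chi=\lambda\chi$. This mode is odd under a symmetry of the background, so it decouples from the metric for every $\lambda$. It obeys \eqref{eq:pert} with
\begin{equation}
\mathcal{U}=2r^2X_2[(1+\ell)W-X_2]-\ell^2\lambda=\rho\,\partial_\rho\Bigl(\frac{r^{2(d-1)}}{\rho^2}\Bigr)-\ell^2\lambda\,.
\end{equation}
Since $\Delta=r^{2(d-1)}-\rho(\rho-b)$, we obtain $\mathcal{D}\rho^{-1}=(b/\rho-\ell^2\lambda)\rho^{-1}$. For $\chi=e^{-i\omega t}\beta/\rho$, the right-hand side of \eqref{eq:form} is replaced by
\begin{equation}
\int_{\rho_h}^\infty\Bigl[\Delta|\partial_\rho\beta|^2+\Bigl(\ell^2\lambda-\frac b\rho\Bigr)|\beta|^2\Bigr]\frac{d\rho}{\rho^2}\,.\label{eq:form2}
\end{equation}
For $\beta=1$ this equals $(\ell^2\lambda-b/2\rho_h)/\rho_h$. Hence there is a growing mode whenever
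\begin{equation}
\lambda<\frac{(d-2)^2}{2}\bigl(1-e^{-\psi_h}\bigr)\,.\label{eq:band}
\end{equation}
On a compact $\Sigma$ we can take $\lambda=0$. On $\mathbb{H}^{d-1}$ the $L^2$ spectrum is $\lambda\geq(d-2)^2/4$, which overlaps \eqref{eq:band} when $e^{\psi_h}>2$. This proves the statement.

\section{AdS/CFT applications}
\label{sec:appl}
\subsection{The phase diagram}
Consider the one-scalar theory with compact $\Sigma$. By Sec.~\ref{sec:unique}, the two branches compared in \cite{Ren} exhaust the nodeless homogeneous phases. By \eqref{eq:penrose}, the free energy $M-TS$ of any configuration in Sec.~\ref{sec:penrose} with $\epsilon\psi\geq0$ is at least $M_*(S)-TS$. Here $M_*$ is the mass corresponding to $m_*$, and $dM_*/dS=T_*(r_h)$ is the temperature of the saturating solution. Equation~\eqref{eq:thermo} gives two regimes.
\begin{itemize}
\item $(d-1)|\epsilon|\geq1$. In AdS$_4$ this is $\alpha\leq1/\sqrt3$ or $\alpha\geq\sqrt3$. The function $T_*(r_h)$ is increasing and takes every positive value. In this class of configurations, static or not, the free energy is minimized by SAdS for $T\geq T_c$ and by the hairy black hole for $T<T_c$. The third-order transition is a transition of this minimum.
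\item $0<(d-1)|\epsilon|<1$. The function $T_*$ has the minimum
\begin{equation}
T_\text{min}=\frac{\sqrt{1-(d-1)^2\epsilon^2}}{2\pi}\,,
\end{equation}
and $m_*\to-\infty$ as $r_h\to0$. The function $M_*-TS$ has only a local minimum, which merges with a local maximum at $T_\text{min}$. Below $T_\text{min}$ the only nodeless black hole is SAdS, and it is unstable. Thus $T_\text{min}$ is a spinodal point, and the zeroth-order transition of \cite{Ren,BaiRen} does not lead to a stable phase.
\end{itemize}
In both regimes, \eqref{eq:landau} shows that the phases are at best metastable once both signs of the scalar are allowed.

\subsection{R\'enyi entropies}
The R\'enyi entropy $S_n$ of a ball is computed on the noncompact space $\mathbb{H}^{d-1}$ at $T=1/2\pi n$. The supergravity examples of \cite{Ren,BaiRen} with $S_n\propto1+1/n$ are $\alpha=1/\sqrt3,\sqrt3$ in AdS$_4$ and $\alpha=2/\sqrt6,4/\sqrt6$ in AdS$_5$. Up to the symmetry of the theory, they all have $(d-1)\epsilon=1$. Equation~\eqref{eq:thermo} then gives $e^{\psi_h}=n^2$. By \eqref{eq:band}, these solutions have a normalizable instability for
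\begin{equation}
n>\sqrt2\,.
\end{equation}
The form \eqref{eq:form2} is proportional to the Euclidean action of a static perturbation, so the Euclidean saddle also has negative modes. In supergravity, the formula $S_n\propto1+1/n$ therefore comes from an unstable saddle for every integer $n\geq2$. The value $\sqrt2$ is an upper bound on the onset of the instability.

\section{Discussion}
We have determined how the analytic hyperbolic black holes fit among the other configurations of the same theory. Our results are the following.
\begin{itemize}
\item They are the only static hyperbolic black holes with nodeless hair, for all $d\geq3$ and $\alpha>0$. Static spherical and planar black holes have no hair.
\item Together with SAdS, they saturate a Penrose inequality for symmetric data with $\epsilon\psi\geq0$. The mass of unrestricted data has no lower bound.
\item Under homogeneous perturbations, the two branches exchange stability at $M=0$. The minimum temperature is a spinodal point.
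\item The additional scalars of supergravity destabilize every one of these hairy black holes when the horizon is compact.
\end{itemize}

Several problems are not solved here: (i) the stability and free energy of the solutions with nodes, (ii) uniqueness and the Penrose inequality without hyperbolic symmetry, (iii) inhomogeneous perturbations of the one-scalar theory for general $\alpha$ and $d$, and (iv) the endpoint of the supergravity instability.

\appendix
\section{Radial coordinate and asymptotics}
\label{app:asym}
Choose a radial coordinate $\bar r$ with $g_{tt}g_{\bar r\bar r}=-1$, which is regular at the horizon. Einstein's equations give
\begin{equation}
\frac{d^2r}{d\bar r^2}=-\frac{r}{2(d-1)}\Bigl(\frac{d\phi}{d\bar r}\Bigr)^2\leq0\,.
\end{equation}
A concave function that tends to $+\infty$ has positive slope everywhere. Hence $r$ is a good coordinate up to and including the horizon.

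We now derive \eqref{eq:asym}. By \eqref{eq:bc}, $\theta\to1$, $fu\to0$, and both $u$ and $1/f$ decay exponentially in $x$. Equations \eqref{eq:z} and \eqref{eq:nu} can be written as
\begin{equation}
z'+\theta z=\theta u\,,\qquad (\nu+k)'+(\theta-\epsilon u)(\nu+k)=u(\kappa\theta fu-\epsilon k)\,.\label{eq:decay}
\end{equation}
Thus $z$ and $\nu+k$ also decay exponentially. With $p=fu$, Eqs.~\eqref{eq:z} and \eqref{eq:u} form a linear system,
\begin{equation}
\begin{pmatrix}z\\p\end{pmatrix}'=\left[\begin{pmatrix}-1&0\\0&0\end{pmatrix}+\begin{pmatrix}1-\theta&\theta/f\\ \nu+k&\ \theta-1-\kappa\psi'^2\end{pmatrix}\right]\begin{pmatrix}z\\p\end{pmatrix},\label{eq:lin}
\end{equation}
whose second matrix is integrable at infinity.

Levinson's theorem \cite{CL} applies to a constant matrix with distinct real eigenvalues $\mu_i$ and eigenvectors $e_i$, plus an absolutely integrable perturbation. It gives a basis of solutions $e^{\mu_ix}[e_i+o(1)]$. Here the basis is $e^{-x}[(1,0)+o(1)]$ and $(0,1)+o(1)$. Since $p\to0$, a solution with $z\not\equiv0$ is a nonzero multiple of the first. Therefore $fq=-p/z\to0$ and $N=\nu-\theta fq\to-k$.

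\section{Derivation of the key identity}
\label{app:Q}
From $z'=-\theta jz$ we have
\begin{equation}
K'=-2\theta jK\,,\qquad \gamma'=\theta jE\,,\qquad \theta'=-\theta j(E-2K)\,.
\end{equation}
Let $a=1+\gamma q/(\theta j)$ and $Q_0=aN-1$, so that $Q=Q_0+\sigma fq$. Equation~\eqref{eq:q} gives $q'=-\gamma jq-jQ_0/f$. Using $(q/j)'=q'/j^2$, we find
\begin{equation}
a'=q\Bigl[E+\frac{\gamma(E-2K)}{\theta}-\frac{\gamma^2}{\theta j}\Bigr]-\frac{\gamma Q_0}{\theta jf}\,.
\end{equation}
Together with \eqref{eq:N}, this gives
\begin{equation}
Q_0'+\frac{\gamma N}{\theta jf}Q_0=-qP_a\,,
\end{equation}
which is case (a) with $\zeta=0$.

For general $\sigma$, we use \eqref{eq:fq} with $N-1=Q-\sigma fq-\gamma qN/(\theta j)$. The result is
\begin{equation}
Q'+\Bigl(\frac{\gamma N}{\theta jf}+\sigma\Bigr)Q=-q\Bigl\{P_a-\frac{2\sigma\gamma N}{\theta j}-f\bigl[\sigma'+\sigma(\sigma+\theta j-1-Kj^2)\bigr]\Bigr\}\,.
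\end{equation}
Take $\sigma=Kq+\eta$, where $\eta$ is a function of $z$. By \eqref{eq:qQ},
\begin{equation}
\sigma'=\eta'-Kjq(2\theta+\gamma-\sigma)-KjQ/f\,.
\end{equation}
Moving the last term to the left gives \eqref{eq:key} with $\zeta=\sigma+Kjq$. The relations $\gamma-E+2K=2\tau$ and $\theta+\gamma=1+2\ell-K$ reduce the source to
\begin{equation}
P=2(\tau-\eta)\frac{\gamma N}{\theta j}+f\Bigl\{\theta^2+(1+2\ell)\theta q+2\tau Kq-\eta'-\eta\bigl[\eta+\theta j-1+K(j-2)\bigr]\Bigr\}\,.
\end{equation}
For $\eta=0$ this is \eqref{eq:Pb}. For $\eta=\tau$ we have $\eta'=\theta j(\theta-1-K)$, and the braces equal $(1+\ell)[j(\theta+K)-\ell]$. Since $\theta+K=1+E$, this is \eqref{eq:Pc}.

\section{Time-dependent equations}
\label{app:time}
Wherever $f>0$, a symmetric spacetime can be written locally as \eqref{eq:metric} with functions of $t$ and $x$. In this appendix a prime is $\partial_x$ at fixed $t$. With $\Pi=\ell r\,\partial_t\psi/(fe^h)$, the field equations are
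\begin{gather}
f'=A-f(1+h')\,,\qquad h'=\kappa(\psi'^2+\Pi^2)\,,\qquad \partial_tf=-2\kappa f\psi'\partial_t\psi\,,\label{eq:t1}\\
\ell^2r^2e^{-h}\partial_t\Bigl(\frac{\partial_t\psi}{fe^h}\Bigr)=f\psi''+A\psi'+\frac{r^2U_\psi}{2\kappa}\,.\label{eq:t2}
\end{gather}
A spacelike slice has $dt/dx=v\ell r/(fe^h)$ with $|v|<1$. Along it, $d\psi/dx=\psi'+v\Pi$, and \eqref{eq:t1} gives \eqref{eq:constraint} with $\varpi^2=(1-v^2)\Pi^2$.

Equation~\eqref{eq:t1} also gives $\partial_tG=2\kappa fu\,\partial_t\psi/W^2$. A sourceless field has $\partial_t\psi=O(r^{2-d})$ and $fu\to0$, so the mass \eqref{eq:mass} is conserved.

For a perturbation with $\omega\neq0$ around a static solution, \eqref{eq:t1} gives $\delta f=-2\kappa f\psi'\chi$, and we have $\delta A=r^2U_\psi\chi$. Substituting these into \eqref{eq:t2} and eliminating $f\psi''$ by the background equation gives \eqref{eq:pert}.

\section{Solutions with nodes}
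\label{app:nodes}
We show that the assumption on the sign in Sec.~\ref{sec:unique} is needed. The mechanism is the violation of the AdS$_2$ Breitenlohner-Freedman bound, as in \cite{Dias}. Let $k=-1$ and $r_e<r_h<1$, where $r_e^2=1/(1+2\ell)$ is the extremal SAdS radius squared. For small $\psi_h$, take the solution that is regular at the horizon, and write $(z,p)=\psi_h(\hat z,\hat p)$. At $\psi_h=0$,
\begin{equation}
\hat z'=-\hat z+\hat p/f\,,\qquad \hat p'=me^{-x}\hat z\,,\qquad (\hat z,\hat p)_h=(1,0)\,,
\end{equation}
on the SAdS background. Since $m<0$, the vector $(e^x\hat z,\hat p)$ rotates monotonically. The coefficients $1/f$ and $me^{-x}$ are integrable at infinity, uniformly in $r_h$. We can therefore fix a large $x_0$ such that $\hat z(x_0)=0$ implies that $\hat p(\infty)$ is nonzero and has the sign of $\hat p(x_0)$.

For $r_h=r_e$ and small $\xi=x-x_h$, the equation approaches $(\xi^2\hat z')'=-2\hat z/(1+2\ell)$. Its solutions have infinitely many zeros, because $2/(1+2\ell)>1/4$. By continuity and Sturm's separation theorem, the rotation angle at $x_0$ diverges as $r_h\to r_e$. Hence there is a sequence of radii tending to $r_e$ along which $\hat z(x_0)=0$ and $\hat p(\infty)$ alternates in sign.

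Now let $\psi_h$ be small, with $r_h$ between two consecutive members of this sequence. At large $x$, and as long as $\hat p$ is bounded, we have $f=r^2W^2-\nu/\theta\geq r^2/2$. Then \eqref{eq:decay} gives uniform exponential decay of $\hat z$ and $\nu-1$. By \eqref{eq:lin}, $\hat p$ remains bounded and converges uniformly. Thus $\hat p(\infty)$ is continuous in $(r_h,\psi_h)$, and it vanishes at some $r_h$ in the interval for every sufficiently small $\psi_h\neq0$.

These solutions satisfy \eqref{eq:bc}. They differ from \eqref{eq:hairy}, for which $r_h\to1$ as $\psi_h\to0$. By the uniqueness theorem, their scalar field changes sign.

\begin{thebibliography}{99}
\bibitem{Casini} H.~Casini, M.~Huerta, and R.~C.~Myers, Towards a derivation of holographic entanglement entropy, arXiv:1102.0440.
\bibitem{Hung} L.-Y.~Hung, R.~C.~Myers, M.~Smolkin, and A.~Yale, Holographic calculations of R\'enyi entropy, arXiv:1110.1084.
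\bibitem{Dias} O.~J.~C.~Dias, R.~Monteiro, H.~S.~Reall, and J.~E.~Santos, A scalar field condensation instability of rotating anti-de Sitter black holes, arXiv:1007.3745.
\bibitem{BMM} A.~Belin, A.~Maloney, and S.~Matsuura, Holographic phases of R\'enyi entropies, arXiv:1306.2640.
\bibitem{BM} A.~Belin and A.~Maloney, A new instability of the topological black hole, arXiv:1412.0280.
\bibitem{Ren} J.~Ren, Analytic solutions of neutral hyperbolic black holes with scalar hair, arXiv:1910.06344.
\bibitem{GZ} C.~J.~Gao and S.~N.~Zhang, Phys.\ Rev.\ D \textbf{70}, 124019 (2004); Phys.\ Lett.\ B \textbf{605}, 185 (2005); Phys.\ Lett.\ B \textbf{612}, 127 (2005).
\bibitem{MTZ} C.~Mart\'inez, R.~Troncoso, and J.~Zanelli, Exact black hole solution with a minimally coupled scalar field, hep-th/0406111.
\bibitem{Anabalon} A.~Anabal\'on, Exact black holes and universality in the backreaction of non-linear sigma models with a potential in (A)dS$_4$, arXiv:1204.2720.
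\bibitem{FLW} X.-H.~Feng, H.~L\"u, and Q.~Wen, Scalar hairy black holes in general dimensions, arXiv:1312.5374.
\bibitem{FKN} F.~Faedo, D.~Klemm, and M.~Nozawa, Hairy black holes in $N=2$ gauged supergravity, arXiv:1505.02986.
\bibitem{AAGT} A.~Anabal\'on, D.~Astefanesei, A.~Gallerati, and M.~Trigiante, New non-extremal and BPS hairy black holes in gauged $N=2$ and $N=8$ supergravity, arXiv:2012.09877.
\bibitem{BaiRen} X.~Bai and J.~Ren, Holographic R\'enyi entropies from hyperbolic black holes with scalar hair, arXiv:2210.03732.
\bibitem{KMPS} G.~Koutsoumbas, S.~Musiri, E.~Papantonopoulos, and G.~Siopsis, Quasi-normal modes of electromagnetic perturbations of four-dimensional topological black holes with scalar hair, hep-th/0606096.
\bibitem{AAO} A.~Anabal\'on, D.~Astefanesei, and J.~Oliva, Hairy black hole stability in AdS, quantum mechanics on the half-line and holography, arXiv:1507.05520.
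\bibitem{Hertog} T.~Hertog, Towards a novel no-hair theorem for black holes, gr-qc/0608075.
\bibitem{Yu} S.~Yu, Exact holographic superfluid at the Bogomolny point: transport, large charge, and R\'enyi entropies, arXiv:2610.40371; Symmetry breaking from conformality loss on holographic R\'enyi defects, arXiv:2611.03413.
\bibitem{LeeNeves} D.~A.~Lee and A.~Neves, The Penrose inequality for asymptotically locally hyperbolic spaces with nonpositive mass, Commun.\ Math.\ Phys.\ \textbf{339}, 327 (2015).
\bibitem{Townsend} P.~K.~Townsend, Positive energy and the scalar potential in higher dimensional (super)gravity theories, Phys.\ Lett.\ B \textbf{148}, 55 (1984).
\bibitem{EN} N.~Engelhardt and R.~Nally, Cosmic censorship in the landscape of SUSY-broken AdS vacua, arXiv:2611.21722.
\bibitem{CGLP} M.~Cveti\v{c}, S.~S.~Gubser, H.~L\"u, and C.~N.~Pope, Symmetric potentials of gauged supergravities in diverse dimensions and Coulomb branch of gauge theories, hep-th/9909121.
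\bibitem{Cvetic} M.~Cveti\v{c} \emph{et al.}, Embedding AdS black holes in ten and eleven dimensions, hep-th/9903214.
\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap.~3, Sec.~8.
\end{thebibliography}

\end{document}
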